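\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\squeezelist}{\setlength{\itemsep}{0pt}}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\C}{{\cal C}}
\newcommand{\nxt}{\mathop{\rm next}\nolimits}

\begin{document}

\title{Grid Vertex-Unfolding Orthogonal Polyhedra\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em grid vertex-unfolding} of an orthogonal polyhedron cuts the
surface along the coordinate planes through its vertices and lays the
pieces flat, without overlap, so that they hang together at least at
points. Such unfoldings were known to exist for genus zero and one. We
prove that they exist for every genus. The net is a single chain of
grid faces that touch only at their hinges, and it is found in time
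linear in the number of grid faces. We then show that the hinges can be
traded for refinement: every orthogonal polyhedron with $n$ vertices,
again of any genus, unfolds to an ordinary edge-connected net after an
$O(n)\times O(n)$ refinement of its grid. Beyond genus two, it was not
known whether such a net always exists, even with unrestricted cuts.
\end{abstract}

\section{Introduction}
It is not known whether the surface of every polyhedron can be cut open
and flattened to a \emph{net}, a single piece that does not overlap
itself~\cite{do07}. Much of the progress on nonconvex shapes concerns
\emph{orthogonal polyhedra}, whose faces are parallel to the coordinate
planes. Cuts along the original edges are not enough for
these~\cite{biedl98}, so one also permits cuts along the \emph{grid}
traced on the surface by the coordinate planes through all vertices.
Whether this always suffices is open. Two relaxations have been studied,
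and both have so far been confined to small genus.

The first relaxation is the \emph{vertex-unfolding}, in which pieces of
the net may be joined at single points. Demaine, Eppstein, Erickson,
Hart and O'Rourke~\cite{deeho03} introduced the notion and showed that
every triangulated surface has one. Demaine, Iacono and
Langerman~\cite{dil10} found grid vertex-unfoldings of orthostacks.
Damian, Flatland and O'Rourke~\cite{dfo08} found them for all orthogonal
polyhedra of genus zero, and asked about arbitrary genus. Garcia,
Gutierrez, Ruiz and Winslow~\cite{ggrw18} extended the result to genus
one.

The second relaxation keeps the net connected along edges, but
\emph{refines} the grid. Genus-zero orthogonal polyhedra were unfolded
with exponential refinement in~\cite{dfo07}, with quadratic refinement
in~\cite{ddf14}, and with linear refinement by Chang and
Yen~\cite{cy17}. Damian, Demaine, Flatland and O'Rourke~\cite{ddfo17}
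reached genus two with linear refinement and left genus three and higher
open. To our knowledge only special classes have been unfolded in that
range, such as those of~\cite{hcy19}; see~\cite{dm24} for a recent
summary.

We remove the restriction on the genus in both settings. Our main result
(Theorem~\ref{thm:vertex}) is that every orthogonal polyhedron has a
grid vertex-unfolding, which answers the question of~\cite{dfo08}. The
algorithm needs no refinement, runs in time linear in the size of the
grid, and produces a net whose faces do not even touch except at the
hinges. The proof extends to all closed orientable surfaces built from
parallelograms. Our second result (Theorem~\ref{thm:edge}) is that every
orthogonal polyhedron with $n$ vertices has an edge-connected net under
a refinement of at most $32n\times32n$. This answers the question
of~\cite{ddfo17}, with the same order of refinement as the best known
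for genus zero. We do not settle whether hinges and refinement can be
avoided simultaneously.

\section{Definitions}
\label{sec:defs}
Throughout, $O$ is a solid orthogonal polyhedron with $n$ vertices whose
surface $S$ is a connected $2$-manifold, of any genus. The surface is
always viewed from outside $O$; this gives meaning to
``counterclockwise'' and to a traveler's right hand. Following
\cite{dfo08}, faces with outward normals $-x,+x,-y,+y,-z,+z$ are called
\emph{left, right, front, back, bottom} and \emph{top}, respectively.

The coordinate planes through the vertices cut $O$ into boxes, and cut
$S$ into $N$ rectangular \emph{gridfaces}, whose sides and corners are
\emph{gridedges} and \emph{gridpoints}. An \emph{$x$-gridedge} is one
parallel to the $x$-axis, and similarly for $y$ and $z$. We number the
planes of each direction consecutively, so that every gridpoint has
three integer \emph{indices}. Because $S$ is a connected manifold, each
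gridedge is a side of exactly two gridfaces, the gridfaces at a
gridpoint form one cycle around it, and any two gridfaces are joined by
a sequence of gridfaces in which neighbors share a side.

A \emph{grid vertex-unfolding} places the gridfaces isometrically in the
plane, with disjoint interiors, so that they are connected through
points that they share on $S$. As in~\cite{dfo08}, we require the
connections to be \emph{noncrossing}: if $f_1,f_2,f_3,f_4$ occur in this
order around a gridpoint, then $f_1,f_3$ and $f_2,f_4$ are not both
connected there. The unfolding is a \emph{strict chain} if the gridfaces
can be ordered so that, in the plane, consecutive ones meet only at the
corner that connects them and all others are disjoint.

The \emph{$K\times K$ refinement} divides every gridface into $K^2$
congruent \emph{cells}. An \emph{edge-unfolding} of it places the cells
isometrically in the plane, with disjoint interiors, so that they are
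connected through sides that they share on $S$. As is customary
\cite{dfo07,dfo08}, such a net may touch itself along its cuts.

\section{Overview}
Both algorithms find one path on the surface that can be laid out from
left to right, so that each part of the net has a vertical strip of the
plane to itself. Both first build something that may be disconnected,
and then merge its components by local changes.

The \emph{$(1\times1)$-algorithm} (Sec.~\ref{sec:vertex}) is the simpler
one. It adopts the plan used for triangles in~\cite{deeho03}: choose two
corners of each face, connect the resulting graph by flips, uncross an
Euler tour, and lay it out in strips. For triangles, a flip is available
between any two neighboring components. For rectangles it need not be,
and flips at adjacent sides of a face interfere with each other. What is
new here is a starting configuration that has enough flips which never
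interfere.

The \emph{$(K\times K)$-algorithm} (Sec.~\ref{sec:edge}) builds a thin
spiral that unfolds to a staircase, and hangs the rest of the surface
from it. This framework is from~\cite{dfo07}, and the way we stitch
spirals together at a root is from~\cite{cy17}. In those papers the
spiral follows a spanning tree of bands, and turns back on a face that
closes off a leaf. In high genus there may be no such
face~\cite{ddfo17}. We replace the tree of bands by a system of one-way
routes to the root, and keep the routes apart by a keep-right rule. The
view of the surface as two families of closed curves, to be combined
with a fixed handedness, was suggested by Penner's
construction~\cite{penner88}. Merging closed curves by changing
transitions is a standard device, used for example by
Kotzig~\cite{kotzig68}. No theorem from these papers is needed below.

\section{$(1\times1)$-Algorithm}
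\label{sec:vertex}
A \emph{chord} of a gridface is a pair of distinct corners, that is, a
side or a diagonal. A choice of one chord in every gridface defines a
multigraph on the gridpoints, the \emph{chord graph}, in which we ignore
isolated nodes. We want the chord graph to have an Euler tour.

\subsection{Choosing Diagonals}
\label{sec:diagonals}
Two of the three indices vary over a gridface. Their sum is odd at the
ends of one diagonal and even at the ends of the other. Choose the
diagonal at whose ends it is odd.

\begin{lemma}
\label{lem:even}
Every gridpoint is an end of an even number of chosen diagonals.
\end{lemma}
\begin{proof}
Let $v$ have indices $(i,j,k)$. If all three have the same parity, no
chosen diagonal ends at $v$. Otherwise one of them, say $i$, differs in
parity from the other two. Then a gridface at $v$ has its chosen
diagonal ending at $v$ exactly when it is parallel to the $x$-axis. Each
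such gridface contains exactly one $x$-gridedge at $v$, and each
$x$-gridedge at $v$ lies in exactly two of them. So their number is
even.
\end{proof}

From now on, ``the diagonal'' of a gridface means the chosen one. A
\emph{cluster} is the set of gridfaces whose diagonals form one
component of this initial chord graph. On a cube, for example, the
diagonals form two triangles, and there are two clusters.

\subsection{Connecting the Clusters}
\label{sec:gates}
Let each gridface traverse its boundary counterclockwise, so that the
two gridfaces at a gridedge traverse it in opposite directions. Every
side of a gridface $f$ has exactly one endpoint on the diagonal of $f$.
The side is \emph{outgoing} for $f$ if it starts at that endpoint, and
\emph{incoming} otherwise. Note that the two outgoing sides of $f$ are
opposite each other. A \emph{gate} is a gridedge that is outgoing for
both of its gridfaces. Let $G$ be the multigraph with a node for each
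cluster and an arc for each gate, joining the clusters on its two sides.

\begin{lemma}
\label{lem:gates}
$G$ is connected.
\end{lemma}
\begin{proof}
It is enough to show that if $f$ and $g$ share a gridedge $e$, then
their clusters are in the same component of $G$. If $e$ is outgoing for
one and incoming for the other, their diagonals contain the same
endpoint of $e$, so they are in the same cluster. If $e$ is a gate,
there is nothing to prove. So suppose $e$ is incoming for both, and let
$v$ be the endpoint of $e$ on the diagonal of $f$. The diagonal of $g$
misses $v$.

List the gridfaces around $v$ as $f_0=f$, $f_1=g$, $f_2,\ldots,f_d=f$,
and let $e_t$ be the gridedge at $v$ between $f_{t-1}$ and $f_t$. Let
$k\ge2$ be least such that the diagonal of $f_k$ contains $v$. Then
$f_k$ and $f$ are in the same cluster. For $1<t<k$, the diagonals of
$f_{t-1}$ and $f_t$ both miss $v$, so both contain the other endpoint of
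$e_t$. Hence $f_{k-1}$ and $g$ are in the same cluster.

Now $f_0$ traverses $e_1$ toward $v$. By induction on $t$, the gridface
$f_{t-1}$ traverses $e_t$ toward $v$, and $f_t$ traverses it away from
$v$. Thus $e_k$ is outgoing for $f_k$, whose diagonal contains $v$, and
also for $f_{k-1}$, whose diagonal contains the other endpoint. So $e_k$
is a gate joining the clusters of $f$ and $g$.
\end{proof}

Let $uv$ be a gate, traversed from $u$ to $v$ by $f$ and from $v$ to $u$
by $g$. To \emph{flip} the gate is to replace $u$ by $v$ in the chord of
$f$, and $v$ by $u$ in the chord of $g$.

\begin{lemma}
\label{lem:flip}
Flipping the gates of a spanning tree of $G$ yields a connected chord
graph in which all degrees are even.
\end{lemma}
\begin{proof}
Suppose a gridface has corners $u,v,u',v'$ in counterclockwise order,
and diagonal $uu'$. Only its sides $uv$ and $u'v'$ can be gates. A flip
at the first moves the end $u$ of its chord to $v$, and a flip at the
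second moves the end $u'$ to $v'$. So the flips can be made in any
order, and the chord is always one of $uu'$, $vu'$, $uv'$, $vv'$. No
flip changes a degree, so by Lemma~\ref{lem:even} all degrees stay even.

Make the flips one at a time. We claim that each merges the components
of its two gridfaces. If this holds for the earlier flips, then, because
the gates form a tree, the next flip involves chords $ua$ and $vb$ in
different components. It replaces them by $va$ and $ub$. A graph with
even degrees has no bridge, so deleting the old chords disconnects
neither component, and the new chords join the two. After the last flip
one component remains.
\end{proof}

\subsection{Removing Crossings}
\label{sec:uncross}
An Euler tour pairs up the chords at each gridpoint. These chords belong
to distinct gridfaces, and so have a cyclic order. The following is a
linear-time form of the uncrossing step of~\cite{deeho03}.

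\begin{lemma}
\label{lem:uncross}
The chord graph of Lemma~\ref{lem:flip} has an Euler tour in which no
two pairs at a gridpoint interleave in the cyclic order.
\end{lemma}
\begin{proof}
At each gridpoint, list the chords in cyclic order as
$c_1,\ldots,c_{2d}$, and pair $c_1$ with $c_2$, $c_3$ with $c_4$, and so
on. This splits the chord graph into closed trails. Form a graph on
these trails with an arc, for every gridpoint and every $t<2d$, between
the trails of $c_t$ and $c_{t+1}$. It is connected because the chord
graph is. Process the arcs of a spanning tree in turn.

When an arc is processed, its chords $c_t$ and $c_{t+1}$ are on
different trails. Let $a$ and $b$ be their current partners. Pair $c_t$
with $c_{t+1}$ and $a$ with $b$; this merges the two trails. The new
pair of neighbors interleaves with nothing. No other pair at this
gridpoint separates $a$ from $c_t$, or $c_t$ from $c_{t+1}$, or
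$c_{t+1}$ from $b$, so none separates $a$ from $b$. Thus no interleaving
is ever created, and at the end there is one trail.
\end{proof}

\subsection{Laying Out the Chain}
\label{sec:layout}
Write the tour as $v_0,f_1,v_1,\ldots,f_N,v_N$, where $v_{t-1}v_t$ is
the chord of $f_t$. Any two distinct corners of a rectangle lie on a
pair of opposite sides. Place $f_t$ in the plane, outer side up, with
these two sides vertical, $v_{t-1}$ on the left one and $v_t$ on the
right one. Translate it so that it meets $f_{t-1}$ at $v_{t-1}$. The
gridfaces now occupy consecutive vertical strips, so their interiors are
disjoint. The connections are noncrossing by Lemma~\ref{lem:uncross}.

Nonconsecutive gridfaces are at distance at least $\delta$, the least
width of a strip. Consecutive ones meet only at their hinge, unless both
have a vertical side leaving the hinge in the same direction. At every
hinge of the latter kind, rotate the rest of the chain by a small angle
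$\varepsilon$, in the sense that parts these two sides. This does not
affect the relative position of any other consecutive pair. If
$\varepsilon$ is small enough, every point moves by less than $\delta/2$
in total, and the result is a strict chain.

Given the gridded surface, the algorithm computes the components of one
graph and spanning trees of two others, each of size $O(N)$. Every flip,
re-pairing and placement takes constant time. This proves our main
result.

\begin{theorem}
\label{thm:vertex}
Every orthogonal polyhedron, of any genus, has a grid vertex-unfolding
that is a strict chain. It can be computed from the gridded surface in
$O(N)$ time.
\end{theorem}

\subsection{Other Surfaces}
The embedding in space was needed only for Lemma~\ref{lem:even} and to
orient the surface. Linear algebra can replace that lemma.

\begin{theorem}
\label{thm:parallelogram}
Let a closed connected orientable surface be glued side to side from
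finitely many parallelograms, each with four distinct vertices. Then its
faces have a vertex-unfolding that is a strict chain.
\end{theorem}
\begin{proof}
Sections~\ref{sec:gates}--\ref{sec:layout} apply as written, once we
have one diagonal in each face with all degrees even. Identify sets of
vertices with vectors over $\mathbb{F}_2$. Choose any diagonal $d_f$ in
each face $f$, and let $V_f$ be the set of its four corners. Changing
the diagonal adds $V_f$ to $d_f$, so we must show that $\sum_f d_f$ lies
in the span of the $V_f$. By duality, it suffices to show that
$\sum_f|U\cap d_f|$ is even whenever $U$ is a set of vertices meeting
every $V_f$ evenly.

For such a set $U$, the intersection $U\cap V_f$ is empty, a diagonal, a
side, or all of $V_f$. Only in the third case is $|U\cap d_f|$ odd. The
number of sides of $f$ with both ends in $U$ is $0$, $0$, $1$ or $4$,
respectively, and so has the same parity as $|U\cap d_f|$. The sum of
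these numbers is even, because every edge is counted twice.
\end{proof}

\section{$(K\times K)$-Algorithm}
\label{sec:edge}
We now give up point connections. The algorithm has five steps.
\begin{enumerate}
\squeezelist
\item Route every band to a common root, and select at most $n$ of the
resulting loops, which together cross all bands
(Sec.~\ref{sec:routes}).
\item Draw these loops disjointly on the surface (Sec.~\ref{sec:lanes}).
\item Double them and merge them into one curve (Sec.~\ref{sec:stitch}).
\item Replace the curve by a spiral of cells (Sec.~\ref{sec:spiral}).
\item Unfold the spiral and attach the other cells
(Sec.~\ref{sec:hang}).
\end{enumerate}

\subsection{Bands, Rings and Beams}
\label{sec:bands}
Joining gridfaces along $y$-gridedges arranges the top, bottom, left and
right gridfaces into cycles, called \emph{bands}. A band is an annulus
of at least four gridfaces, lying between two consecutive planes
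$y=\mbox{const}$. Its boundary curves are its front and back
\emph{rims}. In the same way, joining gridfaces along $x$-gridedges
arranges the top, bottom, front and back gridfaces into cycles, called
\emph{rings}.

A ring crosses a band at each of its top and bottom gridfaces, and it
has at least one of each. The part of a ring between two consecutive
crossings is a \emph{beam}. It is a rectangle of front or back
gridfaces, or a single gridedge where two rims coincide. A \emph{port}
of a rim is one of its $x$-gridedges; a gridedge common to two rims
counts as a port of each. Thus the beams match the ports in pairs.

\begin{lemma}
\label{lem:bands}
Any two bands are joined by a sequence of beams and bands.
\end{lemma}
\begin{proof}
Let $U$ be a nonempty set of gridfaces closed under crossing $x$- and
$y$-gridedges. The boundary of $U$ consists of $z$-gridedges and has
even degree at every gridpoint. If it were nonempty, its highest
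gridpoint would have degree one. So $U$ contains all gridfaces. Crossing
a $y$-gridedge stays within a band, and crossing an $x$-gridedge stays
within a ring, so the lemma follows.
\end{proof}

\paragraph{The root.}
Among the frontmost boxes of $O$, consider the leftmost ones, and take a
maximal vertical column of consecutive such boxes. The top, left side
and bottom of this column lie on $S$, consecutively in one band $B_0$.
The front of the column is a beam $\beta_0$, which joins two ports $p^+$
(above) and $p^-$ (below) of the front rim of $B_0$. The arc of this rim
formed by $p^+$, the left side of $\beta_0$, and $p^-$ contains no other
port. We regard this arc as a single port, the \emph{root port}, and we
set $\beta_0$ aside until Sec.~\ref{sec:stitch}.

\subsection{Selecting Loops}
\label{sec:routes}
A \emph{pass} is a band together with a direction of crossing it, from
an \emph{entry rim} to an \emph{exit rim}. Every band has two passes,
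and we write $\bar s$ for the reverse of $s$. Let $s^*$ be the pass of
$B_0$ from back to front.

Suppose each pass is assigned an \emph{exit port} on its exit rim, with
the root port assigned to $s^*$. For $s\ne s^*$, the beam at the exit
port of $s$ leads to the entry rim of a pass $\nxt(s)$. The \emph{route}
of $s$ is the sequence $s,\nxt(s),\nxt(\nxt(s)),\ldots$, stopped at
$s^*$. The assignment is a \emph{routing} if every route reaches $s^*$;
in that case no route repeats a pass.

Given a routing, the \emph{loop} of a band with passes $s,\bar s$ is the
following walk from the root port to itself. Follow the route of $\bar
s$ backward, which ends by crossing the band in the direction $s$, and
continue along the rest of the route of $s$. A loop crosses any one band
at most four times.

\begin{lemma}
\label{lem:routing}
There are a routing and a set $\C$ of bands with these properties.
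\begin{enumerate}
\squeezelist
\item[(i)] Every band is crossed by the loop of some band in $\C$.
\item[(ii)] No band in $\C$ is crossed by the loop of another band in
$\C$.
\item[(iii)] The loop of a band $B\in\C$ either crosses $B$ once, or
crosses it twice in succession, leaving $B$ and returning to the same
rim by a single beam.
\end{enumerate}
\end{lemma}

\noindent
The proof, an ear decomposition, is given in the Appendix. Let $m=|\C|$.

\begin{lemma}
\label{lem:count}
$1\le m\le n$.
\end{lemma}
\begin{proof}
The lower bound follows from~(i). If an edge of $O$ runs along a rim,
its endpoints lie on that rim. So at a rim that contains no vertex of
$O$, the surface continues straight into another band with the same rim.
Gluing bands along all such rims groups them into \emph{stacks}. Both
end rims of a stack contain a vertex. A vertex lies on at most two rims,
one for each $y$-gridedge at it. Hence there are at most $n$ stacks.

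The root port is on an end rim of a stack, so a loop that crosses one
band of a stack crosses all of them. By~(ii), the bands of $\C$
therefore lie in different stacks.
\end{proof}

\subsection{Drawing the Loops}
\label{sec:lanes}
A \emph{track} is a simple curve on $S$ that alternately crosses a band
from rim to rim and runs through a beam from port to port, beginning and
ending with a band. Its crossings of bands are its \emph{strands}. For
now only the topology of these curves matters.

\begin{lemma}
\label{lem:lanes}
The loops of the bands $B\in\C$ can be drawn as pairwise disjoint tracks
$\lambda_B$ with their ends on the root port.
\end{lemma}
\begin{proof}
We make all traffic keep to the right. Split every port into two halves.
The \emph{out-half} is on the right of a traveler who leaves the band
through the port, and the \emph{in-half} is on the right of one who
enters. Split every beam lengthwise. Each half-beam then joins an
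out-half to an in-half.

Let $B$ be any band, with passes $s,\bar s$ and exit ports $p,\bar p$.
Draw a simple curve $\mu_B$ across $B$, from the point that splits $\bar
p$ to the point that splits $p$. Cutting along $\mu_B$ opens $B$ into a
rectangle, which we view with $s$ directed upward
(Fig.~\ref{fig:lanes}). The out-half of $p$ is at the left end of the
top side, and the out-half of $\bar p$ is at the right end of the bottom
side. Cut the rectangle again, between the inner endpoints of these two
out-halves. This gives two disks, the \emph{lanes} of $s$ and of $\bar
s$. The boundary of the lane of a pass contains one side of $\mu_B$, the
out-half of its exit port, and all in-halves on its entry rim.

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(100,38)
\put(10,7){\line(1,0){80}}
\put(10,31){\line(1,0){80}}
\put(10,7){\line(0,1){24}}
\put(90,7){\line(0,1){24}}
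\put(26,31){\line(2,-1){48}}
\put(18,13){\vector(0,1){12}}
\put(82,25){\vector(0,-1){12}}
\put(33,14){\makebox(0,0){lane of $s$}}
\put(67,24){\makebox(0,0){lane of $\bar s$}}
\put(6,19){\makebox(0,0){$\mu_B$}}
\put(95,19){\makebox(0,0){$\mu_B$}}
\put(18,35){\makebox(0,0){\small out-half of $p$}}
\put(82,3){\makebox(0,0){\small out-half of $\bar p$}}
\put(60,35){\makebox(0,0){\small entries for $\bar s$}}
\put(40,3){\makebox(0,0){\small entries for $s$}}
\linethickness{1mm}
\put(10,31){\line(1,0){16}}
\put(74,7){\line(1,0){16}}
\end{picture}
\caption{A band, cut open along $\mu_B$ and divided into two lanes.}
\label{fig:lanes}
\end{figure}

For each $B\in\C$, start two curves at an interior point of $\mu_B$, one
into each lane of $B$. Process all passes in an order in which $s$
always precedes $\nxt(s)$. When $s$ is processed, the curves that must
use its lane have arrived at distinct points of the lane's boundary,
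none on the out-half of its exit port. Since the lane is a disk, they
can be continued disjointly through its interior to distinct points of
that out-half. If $s\ne s^*$, continue them side by side along the
half-beam that begins there, to the lane of $\nxt(s)$.

Different passes use different lanes and different half-beams, so no
intersections arise. The two curves started on $\mu_B$ follow the two
routes of $B$, and together form $\lambda_B$.
\end{proof}

\subsection{Merging the Loops}
\label{sec:stitch}
\begin{lemma}
\label{lem:track}
There is a track $\gamma$, with its ends on $p^+$ and $p^-$, that
crosses every band at least once and at most $8m$ times.
\end{lemma}
\begin{proof}
Replace each $\lambda_B$ by two close parallel copies, its \emph{twins}.
Every band now has between $1$ and $8m$ strands, and these numbers will
not change. Number the ends of the twins $1,\ldots,4m$ along the root
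port, starting from the right end of $p^+$. The ends $2i-1$ and $2i$
belong to the two twins of one loop. Slide the ends along the root port
so that the first $2m$ lie on $p^+$ and the others on $p^-$. From right
to left, $p^+$ carries $1,\ldots,2m$ and $p^-$ carries
$4m,\ldots,2m+1$. So we can join $t$ to $4m-t$, for $1\le t<2m$, by
disjoint curves through $\beta_0$. The result is one open curve, with
ends $2m$ and $4m$, and possibly some closed curves.

Let $B\in\C$. By Lemma~\ref{lem:routing}(ii), only the twins of
$\lambda_B$ cross $B$. Label the ends of their strands in cyclic order
by $1,2,\ldots$ on one rim and $1',2',\ldots$ on the other, with $t$
joined to $t'$. To \emph{shift} $B$ is to redraw these strands,
disjointly, so that $t$ is joined to $(t+1)'$, cyclically. By
Lemma~\ref{lem:routing}(iii) there are two cases.

\paragraph{Case 1:} $B$ has two strands, one from each twin. They pair
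their ends as $\{1,1'\},\{2,2'\}$ before the shift, and as
$\{1,2'\},\{2,1'\}$ after it.

\paragraph{Case 2:} $B$ has four strands, and both twins turn back
through one beam. Choose the labels so that $1',2'$ lie on one port of
this beam and $3',4'$ on the other. Because $S$ is orientable, the beam
joins $2'$ to $3'$ and $1'$ to $4'$. So $B$ and the beam together
contain two arcs, one from each twin. They pair their ends as
$\{1,4\},\{2,3\}$ before the shift, and as $\{1,2\},\{3,4\}$ after it.

\medskip
In both cases the shift replaces two arcs by two arcs that pair the same
four ends differently. If the old arcs lie on different curves, then at
least one of those curves is closed, and so the shift merges the two
into one.

Visit the bands of $\C$ in turn, and shift a band exactly when its two
arcs currently lie on different curves. Curves only merge during this
process. Afterward, therefore, the points $2i-1$ and $2i$ of the root
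port lie on the same curve, for every $i$. So do $t$ and $4m-t$, for
$1\le t<2m$. These two relations link consecutive terms of the sequence
\[
2m,\;\; 2m-1,\;\; 2m+1,\;\; 2m+2,\;\; 2m-2,\;\; 2m-3,\;\; \ldots,
\]
which runs through all $4m$ points. Every curve contains one of these
points, so only one curve remains.
\end{proof}

\subsection{Forming the Spiral}
\label{sec:spiral}
Set $K=32m$ and pass to the $K\times K$ refinement. A band now consists
of $K$ \emph{rows}, each a cycle of $L\ge4K$ cells, where $L$ depends on
the band. Equivalently, it consists of $L$ \emph{columns} running from
rim to rim. A beam consists of $K$ columns running from port to port,
which contain no cells if the beam is a single gridedge.

\begin{lemma}
\label{lem:spiral}
There is a path $\Gamma$ of distinct cells, consecutive ones sharing a
side, that alternately crosses bands and beams and has these properties.
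\begin{enumerate}
\squeezelist
\item[(a)] In a beam it runs straight along a column.
\item[(b)] In a band, each step goes either forward along a column or
one cell to the right, relative to the direction of crossing.
\item[(c)] It contains a cell of every column of every band.
\end{enumerate}
\end{lemma}
\begin{proof}
The track $\gamma$ runs through each beam at most $8m$ times. Move these
passages to distinct columns of the beam, keeping their order. In
$\beta_0$ there are $2m-1$ passages, and we reserve a column on either
side of them for the two ends of $\gamma$.

It remains to redraw the strands in each band. Suppose there are $F$ of
them, so that $4\le4F\le K\le L$. Number the rows $1,\ldots,K$ upward
from one rim, and the columns from left to right modulo $L$. Since the
strands are disjoint, they match their ends on the two rims in cyclic
order. Hence there are strictly increasing integer sequences $(a_t)$ and
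$(b_t)$, $t\in\mathbb{Z}$, with
\[
a_{t+F}=a_t+L,\qquad b_{t+F}=b_t+L,
\]
such that strand $t$ (modulo $F$) must join column $a_t$ of row $1$ to
column $b_t$ of row $K$. Any two of the numbers $b_t-a_t$ differ by less
than $L$. After adding the same multiple of $L$ to every $b_t$, we may
therefore assume that $L\le b_t-a_t<3L$ for all $t$. Define
\[
c_t(k)=\min(b_t,\;a_{t+k}-k),\qquad 0\le k\le K.
\]
Then $c_t(0)=a_t$, and $c_t(k)$ is nondecreasing in $k$. Also
$c_t(K)=b_t$, because $K\ge4F$ and
\[
a_{t+4F}-4F=a_t+4L-4F\ge a_t+3L>b_t.
\]
Let strand $t$ run through row $k$ from column $c_t(k-1)$ to column
$c_t(k)$, and then step up, for $k=1,\ldots,K$. We have
\[
c_t(k)<\min(b_{t+1},\;a_{t+k}-k+1)=c_{t+1}(k-1),
\]
so in each row the intervals used for different $t\in\mathbb{Z}$ are
disjoint. As $c_{t+F}(k)=c_t(k)+L$, the strands use no cell twice when
the columns are taken modulo $L$.

Each strand meets all $L$ columns, since $b_t-a_t\ge L$. Traversed
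upward, it satisfies~(b). Traversed downward, it moves toward lower
column numbers, which is again to the traveler's right. The new strands
join the same ends as the old ones, so together with the beam columns
they form a single path.
\end{proof}

\subsection{Attaching the Remaining Cells}
\label{sec:hang}
Unfold $\Gamma$ into the plane, outer side up, with the direction of its
first crossing pointing upward. By (a) and~(b), the direction of
crossing points upward in every later band and beam, and every step of
$\Gamma$ goes up or to the right. So $\Gamma$ unfolds to a staircase.
Its steps to the right divide it into vertical \emph{runs}, each of
which fills the width of its own vertical strip.

Partition the cells of $S$ into \emph{files}. Each ring splits
lengthwise into $K$ cyclic files. The remaining cells lie in left and
right gridfaces, and there each column of a band is a file. All cells of
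a file have the same width, and each run lies in one file. Every file
includes a whole column of some band, and so by~(c) contains a cell of
$\Gamma$.

A \emph{gap} is a maximal sequence of consecutive cells of a file that
are not on $\Gamma$. Each gap abuts a cell of $\Gamma$ in its file,
along a side that is horizontal in the staircase. Since $\Gamma$ does
not cross that side, it is the top or the bottom of a run. Attach the
gap there, unfolded straight, choosing one end if both are available.
The top and the bottom of a run each receive at most one gap, which
extends the run within its own strip. Thus all cells are placed, they
are connected along sides, and no two overlap. With
Lemma~\ref{lem:count}, this gives our second result.

\begin{theorem}
\label{thm:edge}
For every orthogonal polyhedron with $n$ vertices, of any genus, there
is a $K\le32n$ such that the $K\times K$ refinement of its grid has an
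edge-unfolding.
\end{theorem}

\subsection{Algorithm Complexity}
Each of the at most $N$ stages in the Appendix needs one breadth-first
search. The drawings of Secs.~\ref{sec:lanes} and~\ref{sec:stitch} need
only be recorded as ordered lists of strands, $O(n)$ for each band. The
last two steps handle $K^2N$ cells. Since $N=O(n^3)$, the running time
is polynomial in $n$.

\section{Further Work}
Theorem~\ref{thm:vertex} uses hinges but no refinement, and
Theorem~\ref{thm:edge} uses refinement but no hinges. Whether every
orthogonal polyhedron has a grid unfolding with neither, as hoped
in~\cite{dfo08}, remains open. So does the weaker question of constant
refinement, even for genus zero. Our linear bound arises because all $m$
loops travel to one root; an improvement along these lines would have to
merge them closer to where they start.

It would also be interesting to extend
Theorem~\ref{thm:parallelogram} to all convex quadrilaterals, a case of
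a question in~\cite{deeho03}. The Euler tour still exists. However, a
flip may turn a chord into a side whose ends do not lie on parallel
supporting lines, and then the strip layout fails.

\section{Appendix: Proof of Lemma~\protect\ref{lem:routing} (Routing the Bands)}
Say that a pass $t$ \emph{follows} a pass $s$ if a beam other than
$\beta_0$ joins the exit rim of $s$ to the entry rim of $t$. In that
case $\bar s$ follows $\bar t$, by the same beam.

We build the routing in stages. At the start of a stage some bands are
\emph{old}. Their passes have exit ports, and their routes use only old
bands and reach $s^*$. The other bands are \emph{new}. Initially all
bands are new.

\paragraph{Finding an ear.}
An \emph{excursion} is a nonempty sequence $s_1,\ldots,s_r$ of passes of
new bands, each following the one before, with this condition at its
ends. In the first stage, $\bar s_1=s_r=s^*$. In later stages, $s_1$
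follows a pass $s_0$ of an old band, and a pass $s_{r+1}$ of an old band
follows $s_r$.

An excursion exists as long as some band is new. In the first stage,
travel around the ring of $\beta_0$, from one end of $\beta_0$ to the
other. This starts by crossing $B_0$ from front to back, and ends by
crossing it from back to front. In a later stage, Lemma~\ref{lem:bands}
supplies a beam from an old band to a new one. Travel along its ring
until an old band is reached again, which must happen because the ring
is closed. Every beam on the way has an end on a new band, and $B_0$ is
old by then, so $\beta_0$ is not used.

Take a shortest excursion. It repeats no pass, for otherwise we could
cut out the part between two occurrences. There are two cases.

\paragraph{Case 1:} Its bands are distinct. Then we keep the whole
excursion.

\paragraph{Case 2:} Some band is repeated, as always happens in the
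first stage. Let $j$ be least such that $s_j=\bar s_i$ for some $i<j$.
We keep only $s_1,\ldots,s_{j-1}$ and reset $r=j-1$. Thus $s_{r+1}=\bar
s_i$, with $i\le r$.

\medskip
In either case the retained passes $s_1,\ldots,s_r$ belong to distinct
new bands $A_1,\ldots,A_r$, which we call the \emph{ear} of this stage.
For $1\le h\le r$, use the beams of the excursion to assign exit ports
so that
\[
\nxt(s_h)=s_{h+1},\qquad \nxt(\bar s_h)=\bar s_{h-1}.
\]
The only exception is the pass $\bar s_1=s^*$ of the first stage, which
receives the root port.

The route of $\bar s_h$ begins $\bar s_h,\ldots,\bar s_1$. The route of
$s_h$ begins $s_h,\ldots,s_r$, and in Case~2 it continues with $\bar
s_i,\ldots,\bar s_1$. After that, each of these routes has either ended
at $s^*$ or joined the route of an old pass. So we may declare the bands
of the ear old. When no new band remains, we have a routing. The
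description of the routes gives two facts.
\begin{enumerate}
\squeezelist
\item[(P1)] The loop of $A_h$ crosses all of $A_1,\ldots,A_r$, and
otherwise only bands of earlier ears.
\item[(P2)] In Case~2, if $h\le i$ and $h<r$, then every route that uses
$A_{h+1}$ also uses $A_h$.
\end{enumerate}
For (P2), note that the routes of both $s_{h+1}$ and $\bar s_{h+1}$
contain $\bar s_h$.

\paragraph{Selecting $\C$.}
Start with $\C$ empty, and examine the ears from last to first. If every
band of an ear is crossed by the loop of some band already in $\C$, do
nothing. Otherwise add to $\C$ the uncrossed band $A_h$ of that ear with
the largest index $h$.

Property~(i) follows from (P1). For~(ii), a selected band is not crossed
by the loops selected before it, by choice. The loops selected after it
come from earlier ears, and by (P1) do not cross it either.

For~(iii), let $A_h$ be selected. The route of $\bar s_h$ never returns
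to $A_h$. The route of $s_h$ returns to $A_h$ only in Case~2 with $h\le
i$, and then exactly once. Suppose this happens. If $h<r$, then by the
choice of $h$ the band $A_{h+1}$ is crossed by a loop selected before
$A_h$. By (P2) that loop crosses $A_h$ too, a contradiction. Hence
$h=i=r$, and $\nxt(s_h)=s_{r+1}=\bar s_h$. So the loop leaves $A_h$ and
returns to the same rim by a single beam, as required.
\hfill$\Box$

\end{document}
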